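\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Garsia-Rodemich spaces via level sets]{Garsia-Rodemich spaces: Level sets and a short proof of the Astashkin-Milman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin and Milman proved that, for every rearrangement invariant space $X$ on a cube $Q_{0}\subset\mathbb{R}^{n}$ and all sufficiently small $s>0$,
\[
\Vert f\Vert_{GaRo_{X}}\simeq\Vert M_{s,Q_{0}}^{\#}f\Vert_{X},
\]
where $GaRo_{X}$ is the Garsia-Rodemich space built on $X$ and $M_{s,Q_{0}}^{\#}$ is the local sharp maximal operator. We give a short, self-contained proof, valid in the optimal range $0<s\leq1/2$. Each half of the equivalence comes from comparing the measures of two sets by Vitali's covering lemma and then integrating over the levels. No good-$\lambda$ inequality, sparse decomposition, or rearrangement estimate for the Hardy-Littlewood maximal operator is needed.
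\end{abstract}

\maketitle

\section{Introduction}

Fix a cube\footnote{Cubes are open and their sides are parallel to the axes. We assume that $|Q_{0}|=1$ and that $f$ is real valued. The side length of $Q$ is $\ell(Q)$, and $f_{Q}$ is the mean of $f$ over $Q$.} $Q_{0}\subset\mathbb{R}^{n}$. John and Nirenberg \cite{jn} discovered that bounds on the mean oscillations of a function over the subcubes of $Q_{0}$ improve its integrability. Garsia and Rodemich \cite{garro} approached this phenomenon through the quantities
\[
D(f;Q):=\frac{1}{|Q|}\int_{Q}\int_{Q}|f(x)-f(y)|\,dx\,dy .
\]
Call a family of pairwise disjoint subcubes of $Q_{0}$ a packing. For $1<p<\infty$, an integrable function $f$ lies in weak $L^{p}$ exactly when, for some constant $C$,
\[
\sum_{i}D(f;Q_{i})\leq C\Big(\sum_{i}|Q_{i}|\Big)^{1-1/p}
\]
for all packings $\{Q_{i}\}$ (cf. \cite{garro} for $n=1$, and \cite{mil16} for all $n$).

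Milman \cite{mil19} attached a condition of this type to each rearrangement invariant (r.i.) space $X=X(Q_{0})$. Given $f\in L^{1}(Q_{0})$, let $\Gamma_{f}$ be the set of those $\gamma\in L^{1}(Q_{0})$ for which
\begin{equation}
\sum_{i}D(f;Q_{i})\leq\sum_{i}\int_{Q_{i}}\gamma\,dx\quad\text{for all packings }\{Q_{i}\}. \label{gamma}
\end{equation}
The Garsia-Rodemich space $GaRo_{X}$ is defined by the finiteness of
\[
\Vert f\Vert_{GaRo_{X}}:=\inf\{\Vert\gamma\Vert_{X}:\gamma\in\Gamma_{f}\},
\]
where $\Vert\gamma\Vert_{X}=\infty$ for $\gamma\notin X$.

Another way to measure oscillation, due to John \cite{john} and Str\"{o}mberg \cite{str} and developed by Jawerth and Torchinsky \cite{JT}, is to disregard a fixed fraction $s\in(0,1)$ of each cube. One sets
\[
\omega_{s}(f;Q):=\inf_{c\in\mathbb{R}}\inf\{\alpha\geq0:|\{y\in Q:|f(y)-c|>\alpha\}|<s|Q|\}
\]
and defines the local sharp maximal function\footnote{It is lower semicontinuous. Using closed cubes would alter it only on a null set: a boundary point of one of the cubes in a family is never a density point of the complement of their union.}
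\[
M_{s,Q_{0}}^{\#}f(x):=\sup_{x\in Q\subset Q_{0}}\omega_{s}(f;Q),\quad x\in Q_{0}.
\]
The main theorem of Astashkin and Milman \cite[Theorem 1]{am} links the two constructions. It provides $s_{0}=s_{0}(n)\in(0,1)$ such that, for $0<s<s_{0}$, every r.i. space $X$ and every $f\in L^{1}(Q_{0})$,
\begin{equation}
\Vert f\Vert_{GaRo_{X}}\simeq\Vert M_{s,Q_{0}}^{\#}f\Vert_{X}, \label{main}
\end{equation}
with constants of equivalence that depend only on $n$ and $s$.

The only earlier proof of \eqref{main} that we know is the one in \cite{am}. There, the upper bound for $\Vert f\Vert_{GaRo_{X}}$ is read off from the inequality
\begin{equation}
\int_{Q}|f-f_{Q}|\,dx\leq8\int_{Q}M_{s,Q_{0}}^{\#}f\,dx,\quad0<s<s_{0}, \label{lerner}
\end{equation}
quoted from Lerner \cite[Lemma 2.4]{L05}. This is a substantial input, since it already contains John's theorem that $f\in BMO$ when $M_{s,Q_{0}}^{\#}f$ is bounded. Estimates of this kind are usually derived from good-$\lambda$ or rearrangement inequalities (cf. \cite{JT}, \cite{L05}), or from decompositions of $f$ along infinitely many generations of stopping cubes (cf. \cite{L10}, \cite{PT}, \cite{PU}). The lower bound in \cite{am} passes through the Hardy-Littlewood operator $M_{Q_{0}}$ and the Fefferman-Stein sharp function $f_{Q_{0}}^{\#}$. A distributional estimate and a splitting of $M_{s,Q_{0}}^{\#}$ into local and nonlocal parts lead to
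\[
M_{Q_{0}}(M_{s,Q_{0}}^{\#}f)\leq Cf_{Q_{0}}^{\#}\leq CM_{Q_{0}}\gamma,\quad\gamma\in\Gamma_{f},
\]
and $M_{Q_{0}}$ is then removed by means of both halves of the Herz-Stein equivalence $(M_{Q_{0}}u)^{\ast}\simeq u^{\ast\ast}$.

In this note we prove \eqref{main} directly from the definitions (cf. Theorem \ref{thm} below). Write $g=M_{s,Q_{0}}^{\#}f$. In place of \eqref{lerner} we use the observation that, for every cube $Q\subset Q_{0}$ and every level $\tau\in\mathbb{R}$,
\begin{equation}
\min\big\{|Q\cap\{f>\tau\}|,\,|Q\cap\{f\leq\tau\}|\big\}\leq2\cdot5^{n}\,\big|Q\cap\{|f-\tau|\leq2g\}\big|. \label{iso}
\end{equation}
A point $x\in Q$ belongs to the set on the right for an interval of levels of length $4g(x)$, so one integration in $\tau$ gives the upper bound. For the lower bound, a single selection of cubes produces a function with small integral whose level sets control the high level sets of $g$, and we integrate again. The only tools are Lebesgue's density theorem, Vitali's covering lemma, Tonelli's theorem and, in the last line, the majorization principle for r.i. spaces. The argument works for all $0<s\leq1/2$, and this range cannot be enlarged (cf. Section \ref{sec:range}).

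Several of the ideas have a history. Inequality \eqref{iso} plays the role of the isoperimetric inequality in the coarea method of Federer-Fleming and Maz'ya, and covering a set by cubes that it fills exactly by half is the device behind Gustin's boxing inequality (cf. \cite{gustin}, \cite{mazya}). Cwikel, Sagher and Shvartsman \cite{css} derived the John-Str\"{o}mberg theorem, by way of rearrangements, from a related geometric statement about cubes that meet two given sets substantially. Weigt \cite[Section 3]{weigt} estimates the gap between a mean and a quantile by integrating over levels, using dyadic cubes subject to a density condition. In the lower bound, the selection of cubes is a standard Calder\'{o}n-Zygmund type stopping argument, and the comparison of level sets is that of \cite[Lemma 1(i)]{am}, with the constant subtracted from $f$ now allowed to vary from cube to cube. The endpoint $s=1/2$ is due to Str\"{o}mberg \cite{str} in the case of $BMO$ (cf. also \cite{L03}). Our contribution is the proof, and we claim no priority for the resulting norm inequalities.

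Section \ref{sec:back} lists the standard facts that we use, and Section \ref{sec:proof} contains the proof.

\section{Background Information}\label{sec:back}

\subsection{Rearrangements}

Let $u^{\ast}$ denote the \textbf{decreasing rearrangement} of a measurable function $u$ on $Q_{0}$, and put $u^{\ast\ast}(t)=\frac{1}{t}\int_{0}^{t}u^{\ast}(r)\,dr$ for $0<t\leq1$. The function $u^{\ast\ast}$ is non-increasing and $\int_{E}|u|\,dx\leq|E|\,u^{\ast\ast}(|E|)$ (cf. \cite[Chapter 2]{bs}). Hence
\begin{equation}
\frac{1}{|E|}\int_{E}|u|\,dx\leq u^{\ast\ast}(t)\quad\text{whenever }E\subset Q_{0},\ |E|\geq t. \label{r1}
\end{equation}
Also, for $a\geq0$, integrating $u^{\ast}\leq a+(u^{\ast}-a)_{+}$ gives
\begin{equation}
u^{\ast\ast}(t)\leq a+\frac{1}{t}\int_{a}^{\infty}|\{|u|>\alpha\}|\,d\alpha. \label{r2}
\end{equation}

\subsection{Rearrangement invariant spaces}

As in \cite{am}, \textbf{r.i. spaces} are understood in the sense of \cite[Section 2.a]{LT}. We need just two of their properties. One is the continuous embedding $X\subset L^{1}$. The other is the Hardy-Littlewood-P\'{o}lya-Calder\'{o}n \textbf{majorization principle} (cf. \cite{calderon}, \cite[Proposition 2.a.8]{LT}):
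\begin{equation}
v\in X\text{ and }u^{\ast\ast}\leq v^{\ast\ast}\text{ on }(0,1]\quad\Longrightarrow\quad u\in X\text{ and }\Vert u\Vert_{X}\leq\Vert v\Vert_{X}. \label{hlp}
\end{equation}

\subsection{Vitali's lemma inside a cube}

For a cube $R\subset Q_{0}$, let $5R$ be the concentric cube of side $5\ell(R)$. If $5\ell(R)\geq1$, put $\widetilde{R}=Q_{0}$. Otherwise, let $\widetilde{R}$ be the cube obtained by shifting $5R$ into $Q_{0}$ by the least possible amount in each coordinate. Then
\[
R\subset5R\cap Q_{0}\subset\widetilde{R}\subset Q_{0},\qquad|\widetilde{R}|\leq5^{n}|R|,
\]
and finitely many applications of $R\mapsto\widetilde{R}$ turn any subcube into $Q_{0}$. The next lemma is classical (cf. \cite[Chapter I]{stein}); we include its proof for completeness.

\begin{lemma}\label{vitali}
Let $\mathcal{F}$ be a family of subcubes of $Q_{0}$.

(i) There is an at most countable family of pairwise disjoint cubes $R_{j}\in\mathcal{F}$ such that each member of $\mathcal{F}$ is contained in some $\widetilde{R}_{j}$.

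(ii) If $B$ is measurable, $\theta>0$, and $|R\cap B|\geq\theta|R|$ for all $R\in\mathcal{F}$, then the union of the cubes in $\mathcal{F}$ has measure at most $5^{n}\theta^{-1}|B|$.
\end{lemma}

\begin{proof}
Among the members of $\mathcal{F}$ disjoint from $R_{1},\dots,R_{j-1}$, choose as $R_{j}$ one whose side exceeds half the supremum of their sides, and stop if there are none. Either the process stops or $\ell(R_{j})\rightarrow0$, so each $R\in\mathcal{F}$ meets some $R_{j}$. For the first such $j$ we have $\ell(R)<2\ell(R_{j})$, whence $R\subset5R_{j}\cap Q_{0}\subset\widetilde{R}_{j}$. This proves (i). Part (ii) follows from $\sum_{j}|\widetilde{R}_{j}|\leq5^{n}\theta^{-1}\sum_{j}|R_{j}\cap B|$.
\end{proof}

\section{Garsia-Rodemich norms via level sets}\label{sec:proof}

A single cube is a packing, and both sides of \eqref{gamma} are sums over cubes. Therefore an integrable function $\gamma$ belongs to $\Gamma_{f}$ if and only if $D(f;Q)\leq\int_{Q}\gamma\,dx$ for every cube $Q\subset Q_{0}$. In that case
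\begin{equation}
\int_{Q}|f-f_{Q}|\,dx\leq D(f;Q)\leq\int_{Q}\gamma\,dx,\quad Q\subset Q_{0}. \label{osc}
\end{equation}
As in \cite{am}, the aim is to show that a multiple of $M_{s,Q_{0}}^{\#}f$ belongs to $\Gamma_{f}$ and is, up to a constant, majorized by every other member of this class.

\begin{theorem}\label{thm}
Let $0<s\leq1/2$. For every r.i. space $X$ on $Q_{0}$ and every $f\in L^{1}(Q_{0})$,
\begin{equation}
\frac{s}{1+25^{n}}\,\Vert M_{s,Q_{0}}^{\#}f\Vert_{X}\leq\Vert f\Vert_{GaRo_{X}}\leq16\cdot5^{n}\,\Vert M_{s,Q_{0}}^{\#}f\Vert_{X}. \label{two}
\end{equation}
In particular, $GaRo_{X}=\{f\in L^{1}(Q_{0}):M_{s,Q_{0}}^{\#}f\in X\}$.
\end{theorem}

The theorem rests on two estimates in which $X$ plays no part.

\begin{lemma}\label{key}
Let $f\in L^{1}(Q_{0})$, $0<s\leq1/2$ and $g=M_{s,Q_{0}}^{\#}f$.

(i) For every cube $Q\subset Q_{0}$,
\[
D(f;Q)\leq16\cdot5^{n}\int_{Q}g\,dx.
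\]

(ii) For every $\gamma\in\Gamma_{f}$ and $0<t\leq1$,
\[
g^{\ast\ast}(t)\leq\frac{1+25^{n}}{s}\,\gamma^{\ast\ast}(t).
\]
\end{lemma}

\begin{proof}
(i) For $\tau\in\mathbb{R}$ put
\[
E_{\tau}=\{x\in Q:f(x)>\tau\},\qquad G_{\tau}=\{x\in Q:|f(x)-\tau|\leq2g(x)\},
\]
and let $A_{\tau}$ be one of the sets $E_{\tau}$, $Q\setminus E_{\tau}$, chosen so that $|A_{\tau}|\leq|Q|/2$. We first prove \eqref{iso}, that is, $|A_{\tau}|\leq2\cdot5^{n}|G_{\tau}|$.

Let $x\in A_{\tau}$ be a density point of $A_{\tau}$. The proportion of the cube $x+r(Q-x)$ occupied by $A_{\tau}$ is continuous in $r\in(0,1]$, is at most $1/2$ for $r=1$, and tends to $1$ as $r\rightarrow0$. Hence there is a cube $R$ such that $x\in R\subset Q$ and
\[
|R\cap E_{\tau}|=|R\setminus E_{\tau}|=|R|/2.
\]
Let $\alpha>\omega_{s}(f;R)$. For some $c\in\mathbb{R}$, the set $H=\{y\in R:|f(y)-c|\leq\alpha\}$ satisfies $|H|>(1-s)|R|\geq|R|/2$. So $H$ meets both $E_{\tau}$ and its complement, which forces $\tau\in[c-\alpha,c+\alpha]$. Thus $|f-\tau|\leq2\alpha$ on $H$. Letting $\alpha$ decrease to $\omega_{s}(f;R)$, and using that $\omega_{s}(f;R)\leq g$ on $R$, we obtain
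\[
|R\cap G_{\tau}|\geq|\{y\in R:|f(y)-\tau|\leq2\omega_{s}(f;R)\}|\geq|R|/2.
\]
These cubes $R$ cover almost all of $A_{\tau}$, so \eqref{iso} follows from Lemma \ref{vitali}(ii).

Since $|f(x)-f(y)|=\int_{\mathbb{R}}|\chi_{E_{\tau}}(x)-\chi_{E_{\tau}}(y)|\,d\tau$ for $x,y\in Q$, Tonelli's theorem now gives
\begin{equation}
\begin{split}
D(f;Q)&=\frac{2}{|Q|}\int_{\mathbb{R}}|E_{\tau}|\,|Q\setminus E_{\tau}|\,d\tau\leq2\int_{\mathbb{R}}|A_{\tau}|\,d\tau\\
&\leq4\cdot5^{n}\int_{\mathbb{R}}|G_{\tau}|\,d\tau=16\cdot5^{n}\int_{Q}g\,dx.
\end{split}
\label{coarea}
\end{equation}

(ii) Put $\lambda=\gamma^{\ast\ast}(t)$, and let $\{R_{j}\}$ be the disjoint cubes that Lemma \ref{vitali}(i) selects from the family
\[
\mathcal{F}=\{R\subset Q_{0}:\gamma_{R}>\lambda\geq\gamma_{\widetilde{R}}\}.
\]
Every cube $R\subset Q_{0}$ with $\gamma_{R}>\lambda$ lies in some $\widetilde{R}_{j}$. Indeed, $\gamma_{Q_{0}}\leq\lambda$ by \eqref{r1}, so in the chain of enlargements $R\subset\widetilde{R}\subset\dots\subset Q_{0}$ the last cube on which the mean of $\gamma$ exceeds $\lambda$ belongs to $\mathcal{F}$.

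The mean of $\gamma$ over $\bigcup_{j}R_{j}$ exceeds $\lambda$, unless this union is empty, so \eqref{r1} also shows that $\sum_{j}|R_{j}|<t$. Hence, by \eqref{osc}, the function
\[
h=\sum_{j}|f-f_{\widetilde{R}_{j}}|\,\chi_{\widetilde{R}_{j}}
\]
satisfies
\begin{equation}
\Vert h\Vert_{L^{1}}\leq\sum_{j}\int_{\widetilde{R}_{j}}\gamma\,dx\leq\lambda\sum_{j}|\widetilde{R}_{j}|\leq5^{n}\lambda t. \label{h}
\end{equation}

Let $\alpha>\lambda/s$. The set $\{g>\alpha\}$ is the union of the cubes $R\subset Q_{0}$ with $\omega_{s}(f;R)>\alpha$, and for each of them
\[
|\{y\in R:|f(y)-c|>\alpha\}|\geq s|R|\quad\text{for all }c\in\mathbb{R}.
\]
The choice $c=f_{R}$, together with \eqref{osc}, gives $\gamma_{R}\geq s\alpha>\lambda$, so that $R\subset\widetilde{R}_{j}$ for some $j$. The choice $c=f_{\widetilde{R}_{j}}$ then gives $|R\cap\{h>\alpha\}|\geq s|R|$. By Lemma \ref{vitali}(ii),
\[
|\{g>\alpha\}|\leq\frac{5^{n}}{s}\,|\{h>\alpha\}|,\quad\alpha>\lambda/s.
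\]
We insert this in \eqref{r2} with $a=\lambda/s$ and use \eqref{h}:
\[
g^{\ast\ast}(t)\leq\frac{\lambda}{s}+\frac{5^{n}}{st}\,\Vert h\Vert_{L^{1}}\leq\frac{1+25^{n}}{s}\,\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $g=M_{s,Q_{0}}^{\#}f$. If $g\in X$, then $g$ is integrable and $16\cdot5^{n}g\in\Gamma_{f}$ by Lemma \ref{key}(i). This gives the second inequality in \eqref{two}. If $\gamma\in\Gamma_{f}\cap X$, then Lemma \ref{key}(ii) and \eqref{hlp} show that $g\in X$ and $\Vert g\Vert_{X}\leq(1+25^{n})s^{-1}\Vert\gamma\Vert_{X}$. Passing to the infimum over $\gamma$ gives the first inequality.
\end{proof}

The John-Strömberg theorem (cf. \cite{john}, \cite{str}), which was not used above, comes out as a by-product.

\begin{corollary}
Let $f:Q_{0}\rightarrow\mathbb{R}$ be measurable, and suppose that $\omega_{1/2}(f;Q)\leq K<\infty$ for all cubes $Q\subset Q_{0}$. Then $f$ is integrable and
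\[
\Vert f\Vert_{BMO}:=\sup_{Q\subset Q_{0}}\frac{1}{|Q|}\int_{Q}|f-f_{Q}|\,dx\leq16\cdot5^{n}K.
\]
\end{corollary}

\begin{proof}
The proof of Lemma \ref{key}(i) requires only that $f$ be measurable, so $D(f;Q)\leq16\cdot5^{n}K|Q|$ for all $Q\subset Q_{0}$. For $Q=Q_{0}$ this shows that $f-f(y)$ is integrable for almost every $y$. It remains to apply the first inequality in \eqref{osc}.
\end{proof}

\section{The range of the parameter and the constants}\label{sec:range}

The usual example showing that Str\"{o}mberg's endpoint is sharp applies to every r.i. space.

\begin{example}
Let $s>1/2$ and $f=\chi_{E}$, where $E\subset Q_{0}$ and $|E|=1/2$. On at least half of any cube, $f$ equals one of the constants $0$, $1$. Hence $M_{s,Q_{0}}^{\#}f=0$. However, $\Vert\gamma\Vert_{L^{1}}\geq D(f;Q_{0})=1/2$ for all $\gamma\in\Gamma_{f}$, so $\Vert f\Vert_{GaRo_{X}}>0$. Thus \eqref{main} fails for every $X$ when $s>1/2$.
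\end{example}

For small $s$, the argument in \cite{am} gives the second inequality in \eqref{two} with the constant $16$, which does not depend on $n$. A dyadic version of our proof recovers this feature as well.

\begin{remark}
If $0<s\leq(2^{n}+1)^{-1}$, then $16\cdot5^{n}$ can be replaced by $8$ in Lemma \ref{key}(i), and therefore in Theorem \ref{thm}.
\end{remark}

\begin{proof}
Keep the notation of the proof of Lemma \ref{key}(i), and consider the maximal dyadic subcubes $R$ of $Q$ such that $|R\cap A_{\tau}|\geq s|R|$. They are disjoint and cover almost all of $A_{\tau}$. Each of them satisfies $|R\cap A_{\tau}|\leq(1-s)|R|$. For $R=Q$ this holds because $|A_{\tau}|\leq|Q|/2$, and otherwise maximality gives $|R\cap A_{\tau}|<2^{n}s|R|\leq(1-s)|R|$. Since $|R\setminus H|<s|R|$, the set $H$ again meets both $E_{\tau}$ and its complement, and as before
\[
|R\cap G_{\tau}|\geq(1-s)|R|\geq|R\cap A_{\tau}|.
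\]
Summing over $R$ yields $|A_{\tau}|\leq|G_{\tau}|$, and \eqref{coarea} becomes $D(f;Q)\leq8\int_{Q}g\,dx$.
\end{proof}

\end{document}
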